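\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\Mct}{\mathcal M^{ct}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\SRT}{\mathrm{SRT}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\high}{\mathrm{high}}
\newcommand{\lvl}{{}^{lvl}\Omega}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Stable tree relations by twisting along tails]{Stable tree relations for Omega-classes by twisting along tails}
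\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the relations between $\Omega$-classes and double ramification cycles proposed by Blot, Lewa\'nski, Rossi, and Shadrin, in any genus and for any number of legs. It replaces virtual localization by the vanishing of the Chern classes of a vector bundle above its rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to give a direct proof of the tautological relations of Blot, Lewa\'nski, Rossi, and Shadrin~\cite{BLRS}. These relations concern sums over stable rooted trees with $n$ regular and $m$ frozen legs, decorated by $\lambda$- and $\Omega$-classes. They say that above degree $2g-2+m$ such a sum vanishes if $m\geq2$, and equals the $A$-class of the DR/DZ correspondence~\cite{BGR19,BS22} if $m\leq 1$.

The main theorems of~\cite{BLRS} are the cases $g=0$ and $n\leq1$. The first case is reduced there to a theorem of Buryak and Shadrin~\cite{BS22}. The second one combines two virtual localization computations, modeled on~\cite{AS09,BS22}, with the combinatorics of~\cite{BS22}. The general case was then proved by Blot, Lewa\'nski, and Shadrin~\cite{BLS-Omega}. They derive an intermediate statement, now called the master relation, by localization on the space of relative stable maps to an orbifold projective line, and conclude by an analysis of trees with levels. For the parallel story with $\psi$-classes see~\cite{BLS-DRDZ,BSS}, and for applications to integrable systems see~\cite{BLS-Obs}.

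We also prove the general case, and we take from~\cite{BLS-Omega} the statement of the master relation and the plan of passing through it. Both steps are done differently:
\begin{description}
\item[geometry] The $\Omega$-class in question comes from an $a$-th root of $\cO(\sum a_ip_i)$, where $a=\sum a_i$. This root has degree one. Subtract the frozen points and twist along all tails that contain none of them. For $m\geq 2$ the result has no sections, so its first cohomology is a vector bundle, and for $m=1$ it has multidegree zero. Riemann--Roch for a divisor computes the effect of each twist, and the master relation follows. We need no spaces of stable maps, no localization, and no graph formula for the $\Omega$-classes.
\item[combinatorics] Grafting of trees defines a group. The sum over level structures is the unique solution of a linear equation, and the master relation lets us solve this equation by taking an inverse in the group.
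\end{description}

Several ingredients have a history. The change of the Chern classes of $-R\pi_*L$ under a twist of $L$ was studied on compactified Jacobians by Kass--Pagani~\cite{KP} and Abreu--Pagani~\cite{AP}, and the latter paper also obtains tautological relations from bundles without sections. Proposition~\ref{prop:twist} is a formula of this type for roots. Lemma~\ref{lem:degree-zero} is a form of the known Thom--Porteous description of the DR cycle, see~\cite{HKP,CH}, and Lemma~\ref{lem:psi} is the compact type case of a formula in~\cite{BSSZ}. We include their short proofs. The group that we use is the usual group of an operad, and the equation for levels is a factorization problem of the kind familiar from~\cite{CK}.

\subsection{Organization of the paper}
Section~\ref{sec:results} contains the statements. Section~\ref{sec:background} recalls the standard facts on roots and Jacobians that we rely on. The master relation is proved in Section~\ref{sec:twist} and the main theorem in Section~\ref{sec:trees}. The proofs use no result of~\cite{BLRS,BLS-Omega,BS22}.

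\subsection{Conventions and notation}
We work over $\mathbb C$, in Chow rings with rational coefficients. The degree $d$ part of a class $c$ is $(c)_d$, and $\deg c\leq d$ means that all higher parts vanish. Universal curves, including the map forgetting the last marked point, are denoted by $\pi$. The $a_1,\dots,a_n$ are positive integers with sum $a$. We assume $n\geq1$ until Section~\ref{sec:n0}.

\section{Relations and theorems}\label{sec:results}

\subsection{Notation for trees}
Let $\SRT_{g,n,m}$ be the set of stable rooted trees of genus $g$ with $n$ regular legs, of weights $a_1,\dots,a_n$, and $m$ frozen legs, all attached to the root. The regular legs and the half-edges that point away from the root are called positive. An edge $e$ and its positive half-edge get the weight $a(e)$, the total weight of the legs that $e$ separates from the root. Given a class $\gamma_v$ on the moduli space of each vertex $v$, put
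\[
[T,\gamma_v]\coloneqq \Big(\prod_{e\in E(T)}a(e)\Big)\,(b_T)_*\bigotimes_{v\in V(T)}\gamma_v\ \in \CH^*(\oM_{g,n+m}),
\]
where $b_T$ is the gluing map. Trees with an edge of weight zero do not contribute, and we discard them. The remaining trees have no automorphisms. Let $\chi(v)=2g(v)-2+\mathrm{val}(v)$, and let $D\chi(v)$ be the sum of $\chi$ over $v$ and its descendants.

The decorations are
\begin{align*}
O^m_{g,n}&\coloneqq a^{1-g}\lambda_g\,\Omega^{[a]}_{g,n+m}(a,0;-a_1,\dots,-a_n,0,\dots,0),\\
V_{g,n}&\coloneqq\lambda_g\DR_g(a_1,\dots,a_n,-a);
\end{align*}
the $\Omega$-class is recalled in Section~\ref{sec:roots}. We write $O(v)$ and $V(v)$ for these classes at a vertex $v$, evaluated at the weights of its positive half-edges. Thus $O(v)$ is of the form $O^m$ at the root and $O^1$ elsewhere.

\subsection{The main theorem}
Following~\cite{BLRS}, define
\begin{gather*}
\Omega^m_{g,n}\coloneqq\sum_{T\in\SRT_{g,n,m}}(-1)^{|E(T)|}[T,O(v)],\\
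A^1_{g,n}\coloneqq\sum_{T\in\SRT_{g,n,1}}\Big(\prod_{v}\frac{\chi(v)}{D\chi(v)}\Big)[T,V(v)],
\qquad A^0_{g,n}\coloneqq\frac1a\,\pi_*A^1_{g,n}.
\end{gather*}
A level function of height $k$ on $T$ is a surjection $\ell$ from the vertices to $\{0,\dots,k\}$ that increases strictly away from the root. It is admissible for a choice of degrees $p(v)\geq0$ if
\begin{equation}\label{eq:admissible}
-1+\sum_{\ell(v)\leq i}\big(p(v)+1\big)\ \leq\ m-2+\sum_{\ell(v)\leq i}2g(v)\qquad\text{for all }0\leq i<k.
\end{equation}
Summing over $T\in\SRT_{g,n,m}$, all $p$, and all admissible $\ell$, define
\[
\lvl^m_{g,n}\coloneqq\sum_{T,p,\ell}(-1)^{\max\ell}\,[T,(O(v))_{p(v)}].
\]

\begin{theorem}\label{thm:main}
Let $2g-2+n+m>0$.
\begin{enumerate}
\item For $m\geq2$ we have $\Omega^m_{g,n}=\lvl^m_{g,n}$ and $\deg\Omega^m_{g,n}\leq2g-2+m$.
\item For $m=0,1$ we have $\deg\big(\lvl^m_{g,n}-A^m_{g,n}\big)\leq2g-2+m$.
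\end{enumerate}
\end{theorem}

In~\cite{BLRS} these classes are viewed as polynomials in the $a_i$. A polynomial is determined by its values at positive integers, so Theorem~\ref{thm:main} gives Conjectures 2.2, 2.5, 2.8, and 2.11 of \emph{op.~cit.} Its cases $g=0$ and $n\leq1$ give Theorems 2.3, 2.4, 2.9, 2.10, 2.12, and 2.13 there.

\subsection{The master relation}
Let $\cF^m$ be the vector space of families
\[
X=\big\{X_{g,n}(a_1,\dots,a_n)\in\CH^*(\oM_{g,n+m})\big\},\qquad n\geq 1,\quad 2g-2+n+m>0,\quad a_i\in\ZZ_{>0},
\]
that are equivariant under permutations of the regular legs. Write $X=X_\low+X_\high$, where $X_\low$ collects the parts of degree at most $2g-2+m$. We call $X$ \emph{low} if $X_\high=0$, and \emph{high} if $X_\low=0$. For instance, $A^1$ and $A^0$ are high.

A \emph{star} is a tree whose non-root vertices, if any, are all adjacent to the root. For $X\in\cF^m$ and $F\in\cF^1$ let $X\circ F\in\cF^m$ be the sum of $[T,\gamma_v]$ over all stars, with $X$ at the root and $F$ at the other vertices. It is linear in $X$. Finally, define $\DD\in\cF^1$ by
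\[
\DD_{g,n}\coloneqq-\frac{V_{g,n}}{1+a\psi_{n+1}}.
\]

\begin{theorem}[{cf.~\cite[Theorem 4.1]{BLS-Omega}}]\label{thm:master}
For $m\geq1$ the family $U^m\coloneqq O^m\circ\DD+\delta_{m,1}\DD$ is low.
\end{theorem}

\section{Background on \texorpdfstring{$\Omega$}{Omega}-classes and DR cycles}\label{sec:background}

The class $\lambda_g$ vanishes on the complement of the compact type locus and factorizes over separating nodes. Multiplication by $\lambda_g$ is therefore a well-defined map $\CH^*(\Mct_{g,n})\to\CH^{*+g}(\oM_{g,n})$, compatible with all $(b_T)_*$. So in this section and the next one we work on a moduli space $M$ of pointed genus $g$ curves of compact type. We write line bundles $H$ on its universal curve additively, as divisors.

\subsection{Roots}\label{sec:roots}
Fix $r\geq1$, and let $H$ have relative degree divisible by $r$. Let $\epsilon\colon\widetilde M\to M$ be the stack of $r$-th roots of $H$ on twisted curves with stabilizer $\mu_r$ at every node, and let $L$ be the universal root; see~\cite{Chi-tw,Chi08,CH}. The stack $\widetilde M$ is smooth, and $\epsilon$ is proper, flat, and quasi-finite of degree $r^{2g-1}$. Near a node the twisted curve is $[\{\xi\eta=t\}/\mu_r]$, where $t$ is a local coordinate on $\widetilde M$. The corresponding coordinates for the stable curve and for $M$ are $\xi^r$, $\eta^r$, and $t^r$.

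Let $C'$ be one of the two sides of a twisted node $\tilde x$. The bundle $\cO_{C'}(\tilde x)$ has degree $1/r$. A line bundle $L'$ of integer degree on $C'$ has trivial $\mu_r$-action at $\tilde x$, so it descends to the curve on which $\tilde x$ is replaced by an ordinary point $x$. Since invariant functions are functions of $\xi^r$, we have, in families,
\begin{equation}\label{eq:rounding}
R\pi_*L'(k\tilde x)=R\pi_*L'\qquad\text{for }0\leq k<r.
\end{equation}
For the same reason, local sections of a line bundle of degree $d/r$ on $C'$ vanish at $\tilde x$ to an order congruent to $d$ modulo $r$.

For a class $K$ in $K$-theory put $e_u(K)\coloneqq\sum_kr^kc_k(K)\,u^{\operatorname{rk}K-k}$. This Laurent polynomial in $u$ is multiplicative in $K$, and it is a polynomial if $K$ is a vector bundle. Tensoring $K$ with a line bundle of first Chern class $z$ replaces $u$ by $u+rz$. Define
\[
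W(H)=W_u(H)\coloneqq r^{1-g}\,\epsilon_*e_u(-R\pi_*L)\in\CH^*(M)[u^{\pm1}].
\]
By definition, $\Omega^{[r]}_{g,n}(r,0;b_1,\dots,b_n)=\epsilon_*e_1(-R\pi_*L)$ for $H=-\sum b_ip_i$. Hence
\begin{equation}\label{eq:O-W}
O^m_{g,n}=\lambda_g\,W_1\big(\textstyle\sum a_ip_i\big)\qquad\text{for }r=a.
\end{equation}
For a marked point $p$ the sequence $0\to L(-p)\to L\to L|_p\to0$ gives
\begin{equation}\label{eq:shift}
W(H-rp)=\big(u+c_1(p^*H)\big)\,W(H).
\end{equation}

For $m=0$ only, we also need the unit axiom of the $\Omega$-classes~\cite{LPSZ,GLN}: if $0\leq b_i<r$, then $\Omega^{[r]}_{g,n+1}(r,0;b_1,\dots,b_n,0)=\pi^*\Omega^{[r]}_{g,n}(r,0;b_1,\dots,b_n)$. We use it in the same way as~\cite{BLRS}. Taking $b_i=a-a_i$ and applying~\eqref{eq:shift}, we see that $O^1_{g,n}\prod(1-a_i\psi_i)$ is the pull-back of $O^0_{g,n}\prod(1-a_i\psi_i)$. The string equation $\pi_*\prod(1-a_i\psi_i)^{-1}=a\prod(1-a_i\psi_i)^{-1}$ then gives
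\begin{equation}\label{eq:string}
\pi_*O^1_{g,n}=a\,O^0_{g,n}\qquad\text{for }2g-2+n>0.
\end{equation}

\subsection{Bundles of multidegree zero}
If $H$ has degree zero on every component of every fiber, it defines a section of the universal Jacobian over $M$. Let $\DR(H)$ be the pull-back of the class $[0]$ of the zero section. Multiplication by $r$ on an abelian scheme pulls $[0]$ back to $r^{2g}[0]$, see~\cite{DM}. Hence $\DR(L)=r^{-2g}\epsilon^*\DR(H)$ for the root $L$, which has multidegree zero and so descends to the stable curve.

\begin{lemma}\label{lem:degree-zero}
If $H$ has multidegree zero and $p$ is a marked point, then
\[
W(H)-\frac{\DR(H)}{u+c_1(p^*H)}\quad\text{is a polynomial in }u.
\]
\end{lemma}

\begin{proof}
The bundle $L(-p)$ has no sections on any fiber. So $\mathcal E=R^1\pi_*L(-p)$ is a vector bundle of rank $g$, and $W(H-rp)$ is a polynomial. By~\eqref{eq:shift} it suffices to show that its value at $u=-c_1(p^*H)$ is $\DR(H)$. This value is $r\,\epsilon_*c_g(\mathcal E\otimes p^*L^{-1})$.

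The connecting map $p^*L\to\mathcal E$ vanishes, scheme-theoretically, where $L$ has a section that is nonzero at $p$. In multidegree zero this means that $L$ is trivial on the fibers. Thus the same construction for the Poincar\'e bundle cuts out the zero section of the Jacobian, which has the expected codimension $g$. Pulling back, we get $c_g(\mathcal E\otimes p^*L^{-1})=\DR(L)=r^{-2g}\epsilon^*\DR(H)$. Since $\deg\epsilon=r^{2g-1}$, the claim follows.
\end{proof}

\subsection{Tails}\label{sec:tails}
We now allow frozen points to carry weights. A \emph{configuration} consists of a genus $g$, a set $I$ of regular points with positive integer weights $a_i$, and a nonempty set $J$ of frozen points with non-negative integer weights $a_j$, such that the total weight is $r$. Its moduli space is $M=\Mct_{g,I\sqcup J}$.

A \emph{tail} is a side of a node that contains no frozen point and at least one regular point. Its \emph{type} $\tau=(g_\tau,I_\tau)$ records its genus and its marked points. Put $a_\tau=\sum_{i\in I_\tau}a_i$ and $\chi(\tau)=2g_\tau-1+|I_\tau|$. Two tails of the same type would be nested, which stability forbids. Hence the gluing map
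\[
j_\tau\colon M_Z\times M_\tau\to M,\qquad M_Z=\Mct_{g-g_\tau,(I\setminus I_\tau)\sqcup J\sqcup\{x\}},\quad M_\tau=\Mct_{g_\tau,I_\tau\sqcup\{x\}},
\]
is an isomorphism onto a smooth divisor $D_\tau$. The tails of type $\tau$ form a divisor $Y_\tau$ in the universal curve. If the type does not occur in $M$, then $D_\tau$, $Y_\tau$, and $(j_\tau)_*$ are zero. For a set $S$ of types define
\[
H^S\coloneqq\sum_{i\in I\sqcup J}a_ip_i-r\sum_{j\in J}p_j+\sum_{\tau\in S}a_\tau Y_\tau,
\]
and write $H^\all$ if $S$ contains all types.

The \emph{core} of a curve is the smallest connected subcurve that contains the frozen points. Adding $a_\tau Y_\tau$ moves degree $a_\tau$ across the node, out of the tail. So the degrees of $H^\all$ on the components are obtained as follows: each marked point contributes its weight to the nearest component of the core, and each frozen point contributes a further $-r$.

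In the same way, on the universal curve of $M_\tau$, with $x$ as the only frozen point, the bundle
\[
H_\tau\coloneqq\sum_{i\in I_\tau}a_ip_i-a_\tau x+\sum_\sigma a_\sigma Y_\sigma
\]
has multidegree zero, and $c_1(x^*H_\tau)=a_\tau\psi_x$. On compact type the double ramification cycle is the pull-back of the zero section~\cite{MW}, see also~\cite[Section 0.2.3]{JPPZ}. That is,
\[
\DR(H_\tau)=\DR_{g_\tau}\big((a_i)_{i\in I_\tau},-a_\tau\big)\big|_{M_\tau}.
\]

\begin{lemma}\label{lem:psi}
On $M_\tau$ we have
\[
\chi(\tau)\,a_\tau\psi_x\,\DR(H_\tau)=\sum_\sigma\chi(\sigma)\,a_\sigma\,(j_\sigma)_*\Big(\DR_{g_\tau-g_\sigma}\big((a_i)_{i\in I_\tau\setminus I_\sigma},a_\sigma,-a_\tau\big)\otimes\DR(H_\sigma)\Big).
\]
\end{lemma}

\begin{proof}
Consider $\theta=\pi_*\big(c_1(H_\tau-\pi^*x^*H_\tau)\,c_1(\omega_{\log})\big)$. It is pulled back from the divisor class on the Jacobian defined by the same formula for the Poincar\'e bundle. That class restricts to zero on the zero section, so $\theta\cdot\DR(H_\tau)=0$. The bundle $\omega_{\log}$ is trivial along the marked points, and has degree $\chi(\tau)$ on a fiber and $\chi(\sigma)$ on a tail of type $\sigma$. Hence $\theta=\sum_\sigma\chi(\sigma)a_\sigma D_\sigma-\chi(\tau)a_\tau\psi_x$. Over $D_\sigma$ the Jacobian is the product of the Jacobians of the two sides, so $\DR(H_\tau)$ restricts to the product in the statement.
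\end{proof}

\section{Twisting along tails}\label{sec:twist}

\subsection{The fully twisted root}

\begin{lemma}\label{lem:no-sections}
If $|J|\geq2$, then $W(H^\all)$ is a polynomial in $u$.
\end{lemma}

\begin{proof}
It suffices to show that the root $L$ has no sections on any fiber, since then $-R\pi_*L$ is a vector bundle. Suppose $s\neq0$ is a section. Outside the core $L$ has degree zero on each component, so if $s$ vanished on the core, it would vanish everywhere. Thus we can choose a nonempty maximal connected subcurve $C'$ of the core such that $s$ is not identically zero on any of its components.

Let $C'$ contain $f$ frozen points and meet the rest of the core at $x_1,\dots,x_k$. Then $k+f\geq2$. Indeed, $f=|J|$ if $k=0$, and $f\geq1$ if $k=1$, by minimality of the core.

Let $w_i\in[0,r]$ be the total weight of the marked points that $x_i$ separates from $C'$. On the side of $x_i$ that contains $C'$ the degree of $H^\all$ is congruent to $-w_i$ modulo $r$. So the order of vanishing of $s|_{C'}$ at this node is congruent to $-w_i$. It is positive, hence at least $r-w_i$. The section $s^r$ of $H^\all$ vanishes to the same order on the stable curve. Therefore
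\[
\sum_{i=1}^k(r-w_i)\leq\deg H^\all|_{C'}=r-\sum_{i=1}^kw_i-rf.
\]
This says $k+f\leq1$, a contradiction.
\end{proof}

\subsection{A single twist}
Order the types so that $\chi$ is non-decreasing. Fix a type $\tau$, let $S$ be the set of types that precede it, and put $b=a_\tau$, so that $1\leq b\leq r$. Regard $M_Z$ as the moduli space of a configuration in which the new point $x$ is \emph{frozen of weight $b$}. The total weight is still $r$. Let $H^S_Z$ be the bundle $H^S$ of this configuration. Denote by $\psi'$ and $\psi''$ the $\psi$-classes at $x$ on $M_Z$ and $M_\tau$, and put $\delta=-\psi'-\psi''$.

\begin{proposition}\label{prop:twist}
We have
\[
W(H^{S\cup\{\tau\}})-W(H^S)=(j_\tau)_*\bigg(W(H^S_Z)\,\frac{W_{u+b\delta}(H_\tau)-W_u(H_\tau)}{\delta}\bigg),
\]
where the quotient is computed as a formal power series in $\delta$.
\end{proposition}

\begin{proof}
Let $L$ be the universal root of $H^S$. Let $\tilde\jmath\colon\widetilde D\to\widetilde M$ be the reduced preimage of $D_\tau$, and $\nu$ its normal bundle. Since $\epsilon^*D_\tau=r\widetilde D$, we have $c_1(\nu)=\delta/r$. Over $\widetilde D$ the twisted curve is the union of the tail $Y$ and the other side $Z$, which meet at $\tilde x$. They are Cartier divisors, and $\cO(Y)|_Y=\nu(-\tilde x)$. The divisor $Y_\tau$ pulls back to $rY$, so $L(bY)$ is the universal root of $H^{S\cup\{\tau\}}$.

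\emph{Restriction to $\widetilde D$.} Every tail strictly inside $Y$ has its type in $S$, and no tail containing $Y$ does. Hence $H^S|_Y=H_\tau+bx$ and $H^S|_Z=H^S_Z+(r-b)x$, and so
\[
L|_Y=L_Y(b\tilde x),\qquad L|_Z=L_Z\big((r-b)\tilde x\big),
\]
where $L_Y$ and $L_Z$ are roots of $H_\tau$ and $H_Z^S$. This defines a proper map $\widetilde D\to\widetilde M_Z\times\widetilde M_\tau$, which has degree one. Indeed, over a curve with a single node, roots correspond bijectively to pairs of roots. Both have $r^2$ automorphisms: the rescalings of $L$ and the ghost automorphisms of the node on one side, the rescalings of $L_Y$ and $L_Z$ on the other.

Let $K$, $K'$, $K_Y$, $K_Z$ be the classes $-R\pi_*$ of $L$, $L(bY)$, $L_Y$, $L_Z$. The sequence $0\to L|_Y(-\tilde x)\to L|_{Y\cup Z}\to L|_Z\to0$ and~\eqref{eq:rounding} give
\begin{equation}\label{eq:restriction}
\tilde\jmath^{\,*}K=K_Y+K_Z.
\end{equation}

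\emph{The difference $K'-K$.} The filtration $L\subset L(Y)\subset\dots\subset L(bY)$ has the quotients $L_Y((b-k)\tilde x)\otimes\nu^k$, $k=1,\dots,b$. By~\eqref{eq:rounding}, $K'-K=\tilde\jmath_*\big(K_Y\otimes(\nu+\dots+\nu^b)\big)$. Riemann--Roch for the divisor $\widetilde D$ multiplies Chern characters by $(1-e^{-z})/z$, where $z=c_1(\nu)$. So
\[
\ch(K'-K)=\tilde\jmath_*\Big(\ch(K_Y)\,\frac{e^{bz}-1}{z}\Big).
\]
Now treat $z$ as a variable of degree one. By the self-intersection formula, the map
\[
\QQ\oplus z\,\CH^*(\widetilde D)[[z]]\to\CH^*(\widetilde M),\qquad c+zf(z)\mapsto c+\tilde\jmath_*f(c_1(\nu)),
\]
is a homomorphism of graded rings. It sends $\ch(K_Y)(e^{bz}-1)$ to $\ch(K'-K)$. Chern classes are universal polynomials in Chern characters, so it sends $e_{u+rbz}(K_Y)/e_u(K_Y)$ to $e_u(K'-K)$. Multiplying by $e_u(K)$ and using~\eqref{eq:restriction}, we obtain
\[
e_u(K')-e_u(K)=r\,\tilde\jmath_*\bigg(e_u(K_Z)\,\frac{e_{u+b\delta}(K_Y)-e_u(K_Y)}{\delta}\bigg).
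\]
It remains to apply $r^{1-g}\epsilon_*$ and to note that $r^{2-g}=r^{1-(g-g_\tau)}\,r^{1-g_\tau}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:master}}
Fix $g$ and $a_1,\dots,a_n$, and put $r=a$. By Lemma~\ref{lem:degree-zero}, $W_u(H_\tau)$ is $\DR(H_\tau)/(u+a_\tau\psi'')$ plus a polynomial. So the difference quotient in Proposition~\ref{prop:twist} equals $P_\tau+R_\tau$, where $P_\tau$ is a polynomial in $u$ and $\psi'$ with coefficients in $\CH^*(M_\tau)$, and
\[
R_\tau=-\frac{a_\tau\DR(H_\tau)}{(u-a_\tau\psi')(u+a_\tau\psi'')}.
\]

Consider at once all configurations of genus at most $g$ whose regular points are among the given $n$, and use one order of types for all of them. Let $X$ assign a class in $\CH^*(M)[u^{\pm1}]$ to each configuration, compatibly with relabeling of the frozen points. We let $P_\tau$ act on such assignments by $X\mapsto(j_\tau)_*(X_Z\,P_\tau)$, where $X_Z$ is the class assigned to $M_Z$, and likewise for $R_\tau$. These operators commute, because tails can be attached in any order. The product of two operators with the same $\tau$ is zero, because the points of $I_\tau$ cannot be used twice. Hence $1+P_\tau+R_\tau=(1+P_\tau)(1+R_\tau)$ and $(1+P_\tau)^{-1}=1-P_\tau$.

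Applying Proposition~\ref{prop:twist} to each type in turn gives $W(H^\all)=\prod_\tau(1+P_\tau+R_\tau)\,W(H^\emptyset)$. Therefore
\begin{equation}\label{eq:key}
\prod_\tau(1+R_\tau)\,W(H^\emptyset)=\prod_\tau(1-P_\tau)\,W(H^\all).
\end{equation}
Evaluate this at the configuration of genus $g$ with $n$ regular points and $m\geq1$ frozen points of weight zero.

On the right hand side each $P_\tau$ creates a new frozen point. By Lemma~\ref{lem:no-sections} all terms are polynomials in $u$, except for the term $W(H^\all)$ when $m=1$. By Lemma~\ref{lem:degree-zero} that term is $\DR_g(a_1,\dots,a_n,-a)/(u+a\psi_{n+1})$ plus a polynomial.

The left hand side is a sum over stars. At the root, \eqref{eq:shift} gives
\[
W(H^\emptyset)=u^m\,W\big(\textstyle\sum_ha(h)p_h\big)\displaystyle\prod_e\big(u-a(e)\psi'_e\big),
\]
where $h$ runs over the positive half-edges of the root and $a(h)$ are their weights. The last product cancels against the denominators of the $R_\tau$. Writing $\tau(e)$ for the type of the tail attached at $e$, we conclude that
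\[
\sum_{\text{stars }T}(b_T)_*\bigg(u^m\,W\big(\textstyle\sum_ha(h)p_h\big)\displaystyle\otimes\bigotimes_e\frac{-a(e)\DR(H_{\tau(e)})}{u+a(e)\psi''_e}\bigg)-\delta_{m,1}\frac{\DR_g(a_1,\dots,a_n,-a)}{u+a\psi_{n+1}}
\]
is a polynomial in $u$. It is homogeneous of degree $g-2+m$ if $\deg u=1$: a root of genus $g_0$ contributes $g_0-2+m$, and each tail together with its edge contributes its genus. So it has no terms of Chow degree above $g-2+m$. Setting $u=1$ and multiplying by $\lambda_g$ turns it into $U^m_{g,n}$, by~\eqref{eq:O-W}. \qed

\section{From stars to trees}\label{sec:trees}

\subsection{The group of grafting}
For $F,G\in\cF^1$ put $F*G\coloneqq G+F\circ G$. For any $X\in\cF^m$ we have
\begin{equation}\label{eq:action}
(X\circ F)\circ G=X\circ(F*G).
\end{equation}
Indeed, both sides sum over the trees with $X$ at the root, $F$ at some of its children, and $G$ at all remaining vertices, which must have no children. It follows that $*$ is associative, with unit $0$.

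The number $\chi=2g-2+n+m$ is the sum of $\chi(v)$ over the vertices of any tree. So a component of $X\circ F-X$ involves only components of $X$ with smaller $\chi$, and the map $X\mapsto X\circ F$ is bijective. In particular, the equation $X*F=0$ has a solution for each $F$, so $(\cF^1,*)$ is a group.

If $F$ is low, then a non-root vertex $v$ of a star adds, together with its edge, at most $2g(v)$ to the degree. By induction on $\chi$ we get:
\begin{equation}\label{eq:low}
\text{if $F$ is low, then $X$ is low if and only if $X\circ F$ is low.}
\end{equation}

Each of the three tree sums is characterized by one equation.

\begin{lemma}\label{lem:equations}
\begin{enumerate}
\item We have $\Omega^m\circ O^1=O^m$.
\item The family $\lvl^m$ is the unique $B\in\cF^m$ such that
\begin{equation}\label{eq:levels}
B_\high+B_\low\circ O^1=O^m.
\end{equation}
\item We have $\DD*A^1=0$.
\end{enumerate}
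\end{lemma}

\begin{proof}
(1) A tree $T$ occurs in $\Omega^m\circ O^1$ once for each set $\Sigma$ of childless non-root vertices, with the sign $(-1)^{|E(T)|-|\Sigma|}$. These signs cancel unless $T$ has a single vertex.

(2) The terms of height zero in $B=\lvl^m$ add up to $O^m$. In a term of height $k\geq1$ the top level is a nonempty set of childless vertices. Remove them and turn their edges into legs. What remains is a term of height $k-1$, subject only to~\eqref{eq:admissible} for $i=k-1$, and this inequality says that the term is low. Hence $B=O^m-(B_\low\circ O^1-B_\low)$. This is~\eqref{eq:levels}, and it determines $B$ by induction on $\chi$.

(3) For $X\in\cF^1$ let $\chi X$ be the family $(2g-1+n)X_{g,n}$. Splitting off the root in the definition of $A^1$ gives $\chi A^1=(\chi V)\circ A^1$. Let $X\triangleleft F$ be the part of $X\circ F$ that comes from the stars with exactly one edge. Distribute $\chi$ over the vertices of each star in $\DD\circ A^1$, and replace $\chi A^1$ by $(\chi V)\circ A^1$ wherever it occurs. This gives
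\[
\chi(\DD\circ A^1)=\big(\chi\DD+\DD\triangleleft\chi V\big)\circ A^1.
\]
Lemma~\ref{lem:psi}, multiplied by $\lambda_g$, reads $V\triangleleft\chi V=a\psi_{n+1}\,\chi V$. Dividing by $-(1+a\psi_{n+1})$, we get $\DD\triangleleft\chi V=a\psi_{n+1}\,\chi\DD$. So the bracket above is $(1+a\psi_{n+1})\chi\DD=-\chi V$, and $\chi(\DD\circ A^1)=-\chi A^1$. Since $\chi>0$, we have $A^1+\DD\circ A^1=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Note that $U^1=O^1*\DD$, and recall that all $U^m$ are low by Theorem~\ref{thm:master}.

\emph{The case $m\geq2$.} Compose the identity of Lemma~\ref{lem:equations}(1) with $\DD$. By~\eqref{eq:action} we get $\Omega^m\circ U^1=U^m$, so $\Omega^m$ is low by~\eqref{eq:low}. Then $\Omega^m$ solves~\eqref{eq:levels}, and hence equals $\lvl^m$.

\emph{The case $m=1$.} Let $-N$ be the inverse of $U^1$ in the group. This means $N\circ U^1=U^1$, so $N$ is low by~\eqref{eq:low}. By Lemma~\ref{lem:equations}(3) we have $O^1=U^1*A^1$. Thus $(-N)*O^1=A^1$, that is,
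\begin{equation}\label{eq:m1}
A^1+N\circ O^1=O^1.
\end{equation}
Since $A^1$ is high, $A^1+N$ solves~\eqref{eq:levels}. Hence $\lvl^1-A^1=N$ is low.

\emph{The case $m=0$.} Apply $\frac1a\pi_*$ to~\eqref{eq:m1}, and put $N^0=\frac1a\pi_*N\in\cF^0$. Being low, $N$ vanishes in genus zero. So the root of any star that contributes to $N\circ O^1$ has positive genus, and it stays stable when the frozen leg is forgotten. The weights at the root add up to $a$. Together with~\eqref{eq:string} this gives $A^0+N^0\circ O^1=O^0$. Since $A^0$ is high and $N^0$ is low, $A^0+N^0$ solves~\eqref{eq:levels}. Hence $\lvl^0-A^0=N^0$ is low. \qed

\subsection{The \texorpdfstring{$n=0$}{n=0} case}\label{sec:n0}
Without regular legs only the one-vertex tree remains. In the conventions of~\cite{BLRS} the degree $d$ part of each class is a homogeneous polynomial of degree $d$ in an empty set of variables. It vanishes for $d>0$, and Theorem~\ref{thm:main} holds because $2g-2+m>0$.

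For $m\geq1$ one can also keep $a$ as a free parameter, as is done in \emph{op.~cit.} Lemma~\ref{lem:degree-zero} for the trivial bundle and $r=a$ then shows that $O^m_{g,0}$ has degree at most $2g$, and that its part of degree $2g$ is $\lambda_g\DR_g(0,\dots,0)$. This is again the statement of the theorem.

\end{document}
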